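\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alg}{\mathcal{A}lg}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spaces}{\operatorname{Spaces}_*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{nn}[thm]{}

\begin{document}

\title{A delooping machine on three spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badzioch, Chung, and Voronov recognize $n$-fold loop spaces by the
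action of all maps between finite wedges of $n$-spheres. We show that,
for every $n\geq 1$, wedges of at most three spheres are enough, and
wedges of at most two spheres are not. We also treat algebras which
preserve products only up to homotopy. For these, exactly $m+3$ spheres
are needed to obtain the homotopy theory of $m$-truncated $n$-fold loop
spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how many spheres are needed to recognize an
$n$-fold loop space. Fix $n\geq 1$ and put $W_j=\bigvee_j S^n$. Let
$\TT^{S^n}$ be the opposite of the topological category of the spaces
$W_j$, $j\geq 0$, and all pointed maps between them. Badzioch, Chung,
and Voronov \cite[Theorem 1.1]{BCV} proved that the $n$-fold loop spaces
are, up to weak equivalence, the values at $S^n$ of the product
preserving functors on $\TT^{S^n}$. Denote by $\TT_k\subset\TT^{S^n}$
the full subcategory on $W_0,\dots,W_k$.

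\begin{thm}\label{MAIN}
Let $n\geq 1$.
\begin{enumerate}
\item[(a)] A pointed space $Y$ is weakly equivalent to an $n$-fold loop
space if and only if $Y\simeq X(S^n)$ for some product preserving
functor $X\colon\TT_3\to\Spaces$.
\item[(b)] There is a product preserving functor
$X\colon\TT_2\to\Spaces$ such that $X(S^n)$ is not weakly equivalent to
an $n$-fold loop space.
\end{enumerate}
\end{thm}

Thus all but four objects of $\TT^{S^n}$ can be discarded, whatever the
value of $n$. What remains is an action of one topological monoid, the
self-maps of $S^n\vee S^n\vee S^n$, on the cube of the space
(see \ref{MONOID}). Part (a) will follow from a more precise statement,
Theorem~\ref{MAIN2}: the delooping is functorial, it realizes the whole
functor $X$, and it recovers an $(n-1)$-connected space from its
$n$-fold loop space.

As in \cite{BCV}, products are preserved up to homeomorphism in
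Theorem~\ref{MAIN}. Functors preserving them up to weak equivalence are
called \emph{homotopy algebras}. For a full algebraic theory the two
notions have the same homotopy theory \cite{Bad}. For $\TT_k$ they do
not (Corollary~\ref{RIGID}), and the number of spheres needed for
homotopy algebras depends on the range of homotopy groups.

\begin{thm}\label{RANGE}
Let $n,k\geq 1$ and $m\geq 0$. Consider the functor
$Y\mapsto\Map_*(-,Y)$ from the $\infty$-category of $(n-1)$-connected,
$(n+m)$-truncated pointed spaces to the $\infty$-category of
$m$-truncated homotopy $\TT_k$-algebras. It is an equivalence if and
only if $k\geq m+3$.
\end{thm}

Later work on the machine of \cite{BCV} has replaced the sphere by other
spaces, while keeping wedges of every size. Sartwell \cite{Sar} treats
localized spheres, and Badzioch and Dorabia{\l}a \cite{BD} give a
rational obstruction for finite complexes; see also \cite{BBD,Bit}. The
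results closest to ours concern operads. For $n=1$,
Theorem~\ref{MAIN}(a) comes down to Moore's associative loops. For
$n\geq2$, one can extract the analogous statement for $\TT_4$ from
Dunn's theorem \cite{Dun} that the $n$-th tensor power of the little
intervals operad is an $E_n$ operad. The fourth variable is required
there by the interchange law. We avoid that law by concatenating in one
direction only, along curved hypersurfaces. This produces an action of
little cubes, to which we apply the classical recognition principle of
Boardman--Vogt \cite{BV} and May \cite{May}. The ``if'' part of
Theorem~\ref{RANGE} is deduced in a similar way from Barkan's theorem
\cite{Bar} that $m$-truncated $E_n$-spaces are determined in arities at
most $m+3$.

For $n=1$, the example in Theorem~\ref{MAIN}(b) is the sphere of unit
octonions. For $n\geq 2$, we build a space with three nonzero homotopy
groups, each of order $5$. It has an addition for which any two points
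generate an $\F_5$-vector space, and yet it is not a double loop space.

One question is left open. By \cite[Theorem 4.8]{BCV}, strict
$\TT^{S^n}$-algebras are Quillen equivalent to $(n-1)$-connected pointed
spaces. Theorem~\ref{MAIN2} shows that the homotopy theory of these
spaces is a retract of that of strict $\TT_3$-algebras. We do not prove
that the two are equivalent.

\begin{notation}\hfill
\begin{itemize}
\item $\Spaces$ is the category of pointed compactly generated spaces.
Functors between topological categories are continuous. We take
$S^n=I^n/\partial I^n$, where $I=[0,1]$.
\item A space is $m$-truncated if its homotopy groups vanish in degrees
greater than $m$ at every basepoint.
\item $\F$ is the field with five elements. Homology and cohomology have
coefficients in $\F$ unless others are shown, and simplicial cochains
are normalized.
\end{itemize}
\end{notation}

\section{Truncated theories and their algebras}

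\begin{df}
A \emph{$\TT_k$-algebra} is a functor $X\colon\TT_k\to\Spaces$ such
that the inclusions of the wedge summands induce homeomorphisms
$X(W_j)\to X(S^n)^j$ for $0\leq j\leq k$. We write $X$ also for the
space $X(S^n)$. The topological category of $\TT_k$-algebras and natural
transformations is denoted by $\Alg_k$.
\end{df}

\begin{ex}
A pointed space $Y$ gives the $\TT_k$-algebra $\Omega^nY=\Map_*(-,Y)$.
\end{ex}

\begin{nn}\label{LAWS}
Let $X$ be a $\TT_k$-algebra. A pointed map $f\colon S^n\to W_j$, with
$j\leq k$, gives an operation $f^*\colon X^j\to X$. By functoriality and
induction, any expression built from such operations and involving
$j\leq k$ variables equals $f^*$ for a single map $f\colon S^n\to W_j$.
This map is the value of the expression in $\Omega^nW_j$ at the
inclusions of the summands. Consequently, \emph{an identity in at most
$k$ variables between such expressions holds in $X$ as soon as it holds
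in all $n$-fold loop spaces.}
\end{nn}

\begin{nn}\label{MONOID}
The spaces $W_0,W_1,W_2$ are retracts of $W_3$. Hence a $\TT_3$-algebra
structure on a pointed space $X$ is the same thing as a continuous right
action of the monoid $\Map_*(W_3,W_3)$ on $X^3$, in which the maps
induced by pointed self-maps of $\{*,1,2,3\}$ act by the corresponding
substitutions of coordinates.
\end{nn}

\begin{ex}\label{OCT}
By Artin's theorem, any two unit octonions generate a group. For $n=1$,
the functor $W\mapsto\Hom(\pi_1W,S^7)$ is therefore a $\TT_2$-algebra.
Its underlying space $S^7$ has no homotopy associative multiplication
\cite{Jam}, so it is not weakly equivalent to a loop space.
\end{ex}

\begin{ex}\label{LINEAR}
By a \emph{$2$-linear set} we mean a set $X$ with an element $0$ and a
binary operation $+$ which satisfy all identities in at most two
variables that hold in $\F$-vector spaces. Equivalently, any two
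elements lie in the image of a map $\F^2\to X$ preserving $0$ and $+$.
These are the commutative diassociative loops of exponent dividing $5$.
If $L$ is a vector space of dimension $j\leq 2$, then
$\Hom(L,X)\cong X^j$. Realization preserves finite products, so a
simplicial $2$-linear set $X$ gives a $\TT_2$-algebra
\[
W\longmapsto|\Hom(H_nW,X)|
\]
with underlying space $|X|$, for every $n\geq 1$.
\end{ex}

\section{Slabs and little cubes}

In this section $X$ is a $\TT_3$-algebra. We write points of $I^n$ as
$(u,t)\in I^{n-1}\times I$, and call $t$ the vertical coordinate.

\begin{df}
A \emph{box} is a map $e\colon I^n\to I^n$ of the form
\[
e(u,t)=\bigl(\phi(u),\,(1-t)a(u)+tb(u)\bigr),
\]
where $\phi$ is a little $(n-1)$-cube and $a<b$ are continuous functions
$I^{n-1}\to I$. It is \emph{inner} if $0<a$ and $b<1$ everywhere, and it
is a \emph{slab} if $\phi=\id$. The little $n$-cubes are the boxes with
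$a$ and $b$ constant. A \emph{stack} is a sequence of slabs
$s=(s_1,\dots,s_r)$, $r\geq0$, whose functions satisfy
\[
0<a_1<b_1<a_2<\dots<a_r<b_r<1 .
\]
\end{df}

Boxes are closed under composition. For a box $e$ and a slab $d$, we
write $e\Subset d$ if the image of $e$ lies strictly between the two
graphs bounding $d$. In that case $d^{-1}e$ is an inner box.

Boxes $e_1,\dots,e_j$ with disjoint interiors have a collapse map
$S^n\to W_j$, which depends continuously on them. For $j\leq 3$ it
defines an operation $[e_1,\dots,e_j]\colon X^j\to X$. We abbreviate
$[e](x)$ to $ex$, so that $e(e'x)=(ee')x$. If $d$ is a slab with
functions $a,b$ and $\rho$ is a self-map of $I^{n-1}$, then $d^\rho$
denotes the slab with functions $a\rho,b\rho$.

\begin{lm}\label{STACK}
There are continuous maps $[s]\colon X^r\to X$, for all stacks
$s=(s_1,\dots,s_r)$, which agree with the operations above for $r\leq2$
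and have the following properties.
\begin{enumerate}
\item[(a)] If $s'=(s'_1,\dots,s'_q)$ is a stack, then substituting
$[s']$ into the $i$-th input of $[s]$ gives
$[s_1,\dots,s_{i-1},s_is'_1,\dots,s_is'_q,s_{i+1},\dots,s_r]$.
\item[(b)] Let $\phi$ be a little $(n-1)$-cube, $\rho$ a continuous left
inverse of $\phi$, and $h=\phi\times\id_I$. Then
\[
h\,[s_1,\dots,s_r](x_1,\dots,x_r)
=[s_1^\rho,\dots,s_r^\rho](hx_1,\dots,hx_r).
\]
\end{enumerate}
\end{lm}

\begin{proof}
We use Moore's construction, with lengths depending on $u$. Let $M$ be
the set of pairs $(l,x)$, where $l\colon I^{n-1}\to(0,\infty)$ is
continuous and $x\in X$. Put
\[
(l,x)(l',x')=\bigl(l+l',\,[d,d'](x,x')\bigr),
\]
where $d$ and $d'$ are the slabs below and above the graph of
$l/(l+l')$. For fixed lengths, associativity of this product is an
identity in three variables, so it holds by \ref{LAWS}. Define $[s]$ by
\[
\bigl(1,[s](x_1,\dots,x_r)\bigr)
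=(a_1,*)(b_1-a_1,x_1)(a_2-b_1,*)\cdots(b_r-a_r,x_r)(1-b_r,*),
\]
and let the empty stack give the basepoint. For $r\leq 2$ this is the
earlier operation, again by \ref{LAWS}.

Multiplying all lengths by a positive function is an automorphism of
$M$. Apply this, with the function $b_i-a_i$, to the formula for $[s']$,
and substitute the result into the formula for $[s]$. Since
$(l,*)(l',*)=(l+l',*)$, we get (a).

For every slab $d$ we have $hd=d^\rho h$. Hence
$h[d,d'](x,x')=[d^\rho,d'^\rho](hx,hx')$ by \ref{LAWS}. This says that
$(l,x)\mapsto(l\rho,hx)$ is an endomorphism of $M$. Applying it to the
formula for $[s]$ gives (b).
\end{proof}

The associativity of $M$ is the only place where we need a third
variable.

Let $\CC_n$ be the little $n$-cubes operad. Let $\CC(r)\subset\CC_n(r)$
be the subspace of tuples of inner cubes with pairwise disjoint closed
images, together with the identity when $r=1$. These spaces form a
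suboperad. Shrinking the cubes about their centers shows that each
inclusion $\CC(r)\to\CC_n(r)$ is an equivariant homotopy equivalence.

\begin{prop}\label{ACTION}
Every $\TT_3$-algebra $X$ carries a natural action $\theta$ of $\CC$,
for which $\pi_0X$ is a group. For $X=\Omega^nY$ it is the usual action.
\end{prop}

\begin{proof}
1) \emph{Frames.} Let $e=(e_1,\dots,e_r)$ be inner boxes with pairwise
disjoint images. A \emph{frame} for $e$ is a family of slabs $s_i$, with
$e_i\Subset s_i$, which form a stack in some order. Call an ordering of
the indices \emph{admissible} if, on every vertical line, the boxes
meeting that line occur in this order from bottom to top.

The ordering of a frame is admissible. Conversely, fix an admissible
ordering and a point $u\in I^{n-1}$. The conditions on a frame at $u$
are strict linear inequalities in the $2r$ numbers $a_i(u),b_i(u)$. They
have a solution: slightly enlarge the vertical intervals of the boxes
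lying over $u$, and place the remaining intervals in the gaps. The boxes
are compact, so a solution at $u$ is also a solution near $u$. A
partition of unity now gives a frame. Thus the frames with a given
admissible ordering form a nonempty convex set, which is open in the
uniform topology.

Now let the $e_i$ be cubes. Ordering them by the heights of their bottom
faces is admissible. For a frame $s$ with ordering $i_1,\dots,i_r$, put
\[
\theta_s(e;x_1,\dots,x_r)=[s_{i_1},\dots,s_{i_r}]
\bigl((s_{i_1}^{-1}e_{i_1})x_{i_1},\dots,
(s_{i_r}^{-1}e_{i_r})x_{i_r}\bigr).
\]

\smallskip\noindent
2) \emph{The value depends only on the ordering.} If we replace $s_i$ by
a slab $s_i'$ with $e_i\Subset s_i'\Subset s_i$, then $\theta_s$ does
not change, by Lemma~\ref{STACK}(a) with $q=1$. Suppose that two frames
with the same ordering differ only in their $i$-th slabs $s_i,s_i'$.
Then $s_i,s_i'\Subset s_i''$ for a slab $s_i''$ which still fits in that
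position of the stack. So the two frames give the same value. It follows
that $\theta_s$ is locally constant, hence constant, on the open convex
set of frames with a given ordering.

\smallskip\noindent
3) \emph{The value does not depend on the ordering.} The admissible
orderings are the linear extensions of a partial order. Any two are
therefore connected, through admissible orderings, by transpositions of
adjacent indices. Consider such a transposition, of $i$ and its
successor $j$. No vertical line meets both $e_i$ and $e_j$.

Let $s$ be a frame for the first ordering. Choose a slab $d$ with
$s_i,s_j\Subset d$ which forms a stack with the remaining slabs. By
Lemma~\ref{STACK}(a), we have
$\theta_s=[\dots,d,\dots](\dots,z,\dots)$, where
\[
z=[d^{-1}s_i,d^{-1}s_j]\bigl((s_i^{-1}e_i)x_i,(s_j^{-1}e_j)x_j\bigr)
=[d^{-1}e_i,d^{-1}e_j](x_i,x_j).
\]
The second equality is an identity in two variables. Both orderings of
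the pair of boxes $d^{-1}e_i,d^{-1}e_j$ are admissible. By Step 1 there
are slabs $s'_j,s'_i\Subset d$, with $s_j'$ below $s_i'$, which together
with the remaining slabs form a frame $s'$ for the second ordering. The
same computation gives $\theta_{s'}=[\dots,d,\dots](\dots,z',\dots)$
with
\[
z'=[d^{-1}e_j,d^{-1}e_i](x_j,x_i)=z .
\]

We may now write $\theta$ for $\theta_s$. It is equivariant under
permutations. For $r\leq 2$ it equals $[e_1,\dots,e_r]$, so for $r=1$ it
extends continuously to the identity cube, which acts as the identity. A
frame for $e$ is a frame for all nearby configurations, so $\theta$ is
continuous in $(e,x)$.

\smallskip\noindent
4) \emph{Composition.} Let $s$ and $s'$ be frames for configurations
$e\in\CC(r)$ and $e'\in\CC(q)$ of inner cubes, where $q\geq0$. By
equivariance we may assume that both have the standard ordering. Factor
the inner box $s_i^{-1}e_i$ as $dh$, where $h=\phi\times\id_I$ and $d$
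is an inner slab. Explicitly, if the box has data $\phi,a,b$ and
$\rho\phi=\id$, then $d$ has functions $a\rho,b\rho$. Put
\[
g_l=h\,(s_l')^{-1}e_l',\qquad s_l''=s_i\,d\,(s_l')^\rho
\qquad(1\leq l\leq q).
\]
By Lemma~\ref{STACK}(b) and (a),
\[
\theta\bigl(e;\dots,\theta(e';y_1,\dots,y_q),\dots\bigr)
=[\dots,s_1'',\dots,s_q'',\dots](\dots,g_1y_1,\dots,g_qy_q,\dots).
\]
The boxes $g_l$ are inner, and $s_l''g_l=s_idhe_l'=e_ie_l'$. So the
stack on the right is a frame for $e\circ_ie'$, and the right side is
$\theta(e\circ_ie';\dots,y_1,\dots,y_q,\dots)$. Hence $\theta$ is an
operad action.

\smallskip\noindent
5) The action is built from the operations of $\TT_3$, so it commutes
with all morphisms of algebras. On $\Omega^nY$ the formulas give the
usual action. Finally, let $\nu\colon S^n\to S^n$ have degree $-1$ and
let $e\in\CC(2)$. Then $\theta(e;x,\nu^*x)=f^*x$ for a map $f$ of degree
zero. A null-homotopy of $f$ gives a path from this point to the
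basepoint. Thus $\pi_0X$ is a group.
\end{proof}

\section{Algebras on two spheres}

This section proves the following.

\begin{prop}\label{EXOTIC}
There is a simplicial $2$-linear set whose realization is not weakly
equivalent to a double loop space.
\end{prop}

We build it as a Postnikov tower. The first task is to find a condition
under which the fiber of a cohomology class inherits a $2$-linear
structure.

\begin{nn}\label{SETUP}
Let $X$ be a simplicial $2$-linear set. Each $\lambda\in\F^\times$ acts
on $X$ as an automorphism. A cochain or a cohomology class $\kappa$ has
\emph{weight} $r\in\mathbb Z/4$ if $\lambda^*\kappa=\lambda^r\kappa$ for
all $\lambda$. The cochain complex splits according to weight.

Let $V=\F^2$, with basis $v_1,v_2$, and put $Z=\Hom(V,X)$. We identify
$Z$ with $X\times X$ by the coordinates $x=z(v_1)$ and $y=z(v_2)$. Let
$D\subset Z$ consist of the non-injective homomorphisms. It is a wedge
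of six copies of $X$, one for each line in $V$. One of them is
$Z_0=\{y=0\}$.

Let $J$ be the space of functions $f\colon V\to\F$ with
$f(\lambda v)=\lambda f(v)$ for all $\lambda\in\F$, and put $Q=J/V^*$.
The group $G=GL(V)$ acts on $Z$, $J$, and $Q$ by precomposition. Let
$\Gamma\subset G$ be the stabilizer of the line $\F v_2$. Let
$U\cong\F$ be its subgroup acting on $Z$ by the shears
$(x,y)\mapsto(x+ty,y)$. It is a Sylow $5$-subgroup of $G$, and it acts
freely on the simplices outside $Z_0$. Hence the Borel cohomology groups
of the pairs $(Z,D)$, $(Z,Z_0)$, and $(D,Z_0)$ used below are computed
by equivariant cochains.

Put $R=\{f\in J:f(v_2)=0\}$ and $\chi=R\cap V^*$. There is an exact
sequence of $\Gamma$-modules
\begin{equation}\label{SES}
0\to\chi\to R\to Q\to0 .
\end{equation}
Sending $f$ to the function $t\mapsto f(v_1+tv_2)$ identifies $R$ with
the regular representation of $U$, and $\chi$ with the constant
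functions.

Let $\kappa$ be a cocycle on $X$ of weight one and degree $N\geq2$. The
formula $\bar\kappa(z)=\kappa\circ z\bmod V^*$ defines a $G$-equivariant
$Q$-valued cocycle on $Z$. It vanishes on $D$, because $\kappa\circ z$
is linear when $z$ factors through a line. In terms of \eqref{SES},
\begin{equation}\label{BAR}
\bar\kappa(x,y)=\bigl(t\mapsto\kappa(x+ty)-t\kappa(y)\bigr)
\quad\text{modulo constants}.
\end{equation}
Let $o(\kappa)\in H^N_\Gamma(Z,Z_0;Q)$ be its class. It depends only on
the class of $\kappa$.
\end{nn}

\begin{lm}\label{FIBER}
Suppose that $o(\kappa)=0$ and that the weight one part of $H^{N-1}(X)$
is zero. Then the principal fibration $X'\to X$ with $k$-invariant
$\kappa$ is a homomorphism for a $2$-linear structure on $X'$. On the
fiber $K(\F,N-1)$ this structure is the usual one.
\end{lm}

\begin{proof}
The restriction $H^N_G(Z,D;Q)\to H^N_\Gamma(Z,D;Q)$ is injective, since
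the index of $\Gamma$ is prime to $5$. The group $U$ permutes freely the
five summands of $D/Z_0$. So $H^{N-1}_\Gamma(D,Z_0;Q)$ is the space of
invariants of the diagonal matrices in $H^{N-1}(X;Q)$. Invariance under
the scalar matrices forces weight one, so this space is zero. Therefore
$H^N_G(Z,D;Q)\to H^N_\Gamma(Z,Z_0;Q)$ is injective. We conclude that
$\bar\kappa=\delta\psi$ for a $G$-equivariant $Q$-valued cochain $\psi$
vanishing on $D$.

A $j$-simplex of $X'$ is a pair $(x,c)$, where $x\in X_j$,
$c\in C^{N-1}(\Delta^j)$, and $\delta c=x^*\kappa$. Define
$\epsilon\colon Q\to\F$ by $\epsilon(f)=f(v_1+v_2)-f(v_1)-f(v_2)$, and
put
\[
(x,c)+(y,c')=\bigl(x+y,\ c+c'+\epsilon((x,y)^*\psi)\bigr).
\]
Given two such simplices, let $z=(x,y)$. Let
$\Psi\in C^{N-1}(\Delta^j;J)$ be the unique lift of $z^*\psi$ with
$\Psi(v_1)=c$ and $\Psi(v_2)=c'$. Then $\delta\Psi(v)=z(v)^*\kappa$ for
all $v\in V$, because the two sides agree modulo linear functions of $v$
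and agree at $v_1$ and $v_2$. So $v\mapsto(z(v),\Psi(v))$ is a map
$V\to X'_j$. Its value at $v_1+v_2$ is the sum above, which therefore
lies in $X'_j$.

It remains to see that this map is additive. For $v,w\in V$, let $g$ be
the endomorphism of $V$ with $gv_1=v$ and $gv_2=w$. We need
\[
\Psi(v+w)-\Psi(v)-\Psi(w)=\epsilon((zg)^*\psi).
\]
If $g$ is invertible, this follows from the equivariance of $\psi$.
Otherwise the left side vanishes because $\Psi$ is linear on lines, and
the right side vanishes because $zg\in D$. Hence $X'$ is $2$-linear. The
assertion about the fiber holds because $\psi$ vanishes at $0\in D$.
\end{proof}

\begin{lm}\label{FIRST}
The fiber of the Steenrod operation $P^1\colon K(\F,9)\to K(\F,17)$ is a
simplicial $2$-linear set, and its projection to $K(\F,9)$ is a
homomorphism.
\end{lm}

\begin{proof}
We first derive a formula valid for any $X$ and $\kappa$ as in
\ref{SETUP}. Restriction from $\Gamma$ to $U$ is injective, so we may
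regard $o(\kappa)$ as a $U$-equivariant class. Let
\[
\partial\colon H^N_U(Z,Z_0;Q)\to H^{N+1}_U(Z,Z_0)
\]
be the connecting map of \eqref{SES}. Let $\delta^*$ be the connecting
map of the pair $(Z,Z_0)$, defined on $H^*_U(Z_0)=H^*(BU\times X)$. Let
$\gamma\in H^1(BU)$ be the standard generator. We claim that
\begin{equation}\label{FORMULA}
\partial o(\kappa)=-\gamma\cup y^*\kappa-\delta^*(1\times\kappa).
\end{equation}

Take the usual simplicial model of $EU$, with vertex set $\F$. Let
$\tau$ be the $0$-cochain given by the identity of $\F$, so that
$\delta\tau$ represents $\gamma$. On $EU\times Z$ put
$\eta=x^*\kappa-\tau\cup y^*\kappa$. For $t\in U$ we have
\[
t^*\eta=(x+ty)^*\kappa-t\,y^*\kappa-\tau\cup y^*\kappa .
\]
By \eqref{BAR}, the equivariant $R$-valued cochain $t\mapsto t^*\eta$
lifts $\bar\kappa$. On $EU\times Z_0$ it is the constant function
$x^*\kappa$. Extend this restriction of $x^*\kappa$ by zero to an
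invariant cochain $\xi$ on $EU\times Z$. Then $t\mapsto t^*\eta-\xi$ is
a lift vanishing on $EU\times Z_0$. Its coboundary is the constant
function $-\delta\tau\cup y^*\kappa-\delta\xi$. This proves
\eqref{FORMULA}. Since $P^1\gamma=0$, the Cartan formula now gives
\[
\partial o(P^1\kappa)=P^1\partial o(\kappa).
\]

Let $X$ be the simplicial vector space $K(\F,9)$. Its fundamental
cocycle $\iota$ is linear, so $o(\iota)=0$ and
$\partial o(P^1\iota)=0$. Thus $o(P^1\iota)$ comes from
\[
H^{17}_U(Z,Z_0;R)\cong H^{17}(Z,Z_0)=y^*H^{17}(X),
\]
where the equality holds because $17<2\cdot9$. Under the isomorphism, a
cocycle $\zeta$ corresponds to $t\mapsto t^*\zeta$. If $\zeta$ is pulled
back along $y$, this function is constant and maps to zero in $Q$.
Hence $o(P^1\iota)=0$. Also $H^{16}(X)=0$, since the mod $5$ Steenrod
algebra vanishes in degree $7$. Lemma~\ref{FIBER} applies.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{EXOTIC}$]
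Let $X$ be the sixfold simplicial loop space of the fiber in
Lemma~\ref{FIRST}, with pointwise addition. It is $2$-linear. Its
addition is homotopic to loop multiplication, so it is homotopy
associative. We have a fibration of simplicial $2$-linear sets
\[
K(\F,10)\to X\to K(\F,3).
\]
If $\iota$ and $\iota'$ are fundamental classes of the base and the
fiber, with suitable signs, then $\iota'$ transgresses to $P^1\iota$.

\smallskip\noindent
1) \emph{The cohomology of $X$.} Put $b=\beta\iota$. Through degree
$19$, the cohomology of the base is the free graded commutative algebra
on
\[
\iota,\quad b,\quad P^1\iota,\quad \beta P^1\iota,\quad P^1b,\quad
\beta P^1b .
\]
Through degree $18$, the reduced cohomology of the fiber has basis
$\iota',\beta\iota',P^1\iota'$. These transgress to $P^1\iota$,
$\pm\beta P^1\iota$, and $P^1P^1\iota=2P^2\iota=0$. The Serre spectral
sequence gives two conclusions. First, through degree $17$, the algebra
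$H^*(X)$ is free graded commutative on
\[
\iota,\ b,\ P^1b,\ \beta P^1b,\qquad\text{of degrees }3,\ 4,\ 12,\ 13.
\]
Second, some class $\kappa\in H^{18}(X)$ restricts to $P^1\iota'$.
Replacing it by its weight one component, we may assume that $\kappa$
has weight one.

The four generators have weight one. So a monomial of weight one is
either a generator or has at least five factors. On $X\times X$, a
nonzero monomial with at least five factors has degree at least $18$.
Equality holds only for $\iota_x\iota_yb_x^ib_y^{3-i}$, where subscripts
indicate the factor. In particular, the weight one part of $H^{17}(X)$
is zero.

\smallskip\noindent
2) \emph{The class $\kappa$ is primitive.} The class
$\omega(x,y)=(x+y)^*\kappa-x^*\kappa-y^*\kappa$ has weight one and
vanishes on $X\vee X$. By Step 1, it equals
$\iota_x\iota_y\,h(b_x,b_y)$ for a cubic form $h$. Homotopy
associativity gives
\[
\omega(x,y)+\omega(x+y,w)=\omega(y,w)+\omega(x,y+w)
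\quad\text{in }H^{18}(X^3).
\]
The classes $\iota$ and $b$ are primitive. Comparing the coefficients of
$\iota_x\iota_y$ and of $\iota_y\iota_w$, we obtain
\[
h(b_x,b_y)=h(b_x,b_y+b_w),\qquad h(b_x+b_y,b_w)=h(b_y,b_w).
\]
So $h$ depends on neither variable, and $h=0$.

\smallskip\noindent
3) \emph{The obstruction $o(\kappa)$ vanishes.} Consider the spectral
sequence
\[
E_2^{i,j}=H^i\bigl(\Gamma;H^j(Z,Z_0;Q)\bigr)\Longrightarrow
H_\Gamma^{i+j}(Z,Z_0;Q).
\]
Since $Z_0$ is a retract of $Z$, the cohomology of $(Z,Z_0)$ injects
into that of $Z$. By Step 2, the class $(x+ty)^*\kappa-t\,y^*\kappa$ is
independent of $t$. So \eqref{BAR} shows that $o(\kappa)$ maps to zero
in $E_2^{0,18}$. It suffices to prove that $E_2^{i,18-i}=0$ for $i>0$.

The scalar matrices are central in $\Gamma$, so only the weight one part
of $H^j(Z,Z_0)$ contributes. For $j<18$ this part is spanned by the
pullbacks along $y$ of the four generators, on which $U$ acts trivially.
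This leaves $i=15,14,6,5$. As $R$ is free over $U$, the sequence
\eqref{SES} identifies $E_2^{i,j}$ with the invariants of the diagonal
matrices in
\[
H^{i+1}(U;\chi)\otimes\F\cdot y^*a,
\]
where $a$ is the generator of degree $j=18-i$.

The diagonal matrix acting by $(x,y)\mapsto(\lambda x,\mu y)$ conjugates
the shear by $t$ into the shear by $t\lambda/\mu$. Pullback along it
multiplies $\gamma$ and $\beta\gamma$ by $\lambda/\mu$. Hence it
multiplies $H^{i+1}(U)$ by $(\lambda/\mu)^r$, where
$r=\lceil(i+1)/2\rceil$. It multiplies $y^*a$ by $\mu$. A $\chi$-valued
class is invariant precisely when pullback multiplies it by $\lambda$.
So a nonzero invariant requires $(\lambda/\mu)^r\mu=\lambda$ for all
$\lambda,\mu$, that is, $r\equiv1\pmod4$. Our four values of $i$ give
$r=8,8,4,3$. Therefore $o(\kappa)=0$.

\smallskip\noindent
4) By Lemma~\ref{FIBER}, the fiber $X'$ of $\kappa$ is a simplicial
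$2$-linear set. Its nonzero homotopy groups are
$\pi_3\cong\pi_{10}\cong\pi_{17}\cong\F$. Let $f\colon S^3\to|X'|$
generate $\pi_3$. Let $\alpha\in\pi_{10}(S^3)$ be an element of order
$5$; it is detected by $P^1$. Since $P^1\iota=0$ in $H^*(X')$, the map
$f$ does not extend over $S^3\cup_\alpha e^{11}$. So $f\alpha$ generates
$\pi_{10}$. The $3$-connected cover of $X'$ is the fiber of
$P^1\iota'\colon K(\F,10)\to K(\F,18)$. The same argument, applied to
the lift of $f\alpha$ to this cover, gives
\[
f\circ\alpha\circ\Sigma^7\alpha\neq0\quad\text{in }\pi_{17}|X'| .
\]

If $|X'|$ were weakly equivalent to a double loop space, then $f$ would
factor up to homotopy through $S^3\to\Omega^2S^5$. But
$\Sigma^2(\alpha\circ\Sigma^7\alpha)\in\pi_{19}(S^5)$ is annihilated by
$5$, and $\pi_{19}(S^5)$ has no $5$-torsion
\cite[Chapters XIII and XIV]{Tod}. This would force
$f\circ\alpha\circ\Sigma^7\alpha=0$, a contradiction.
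\end{proof}

\section{Homotopy algebras and equivalences}

We now regard topological categories, including $\TT_k$ and $\Alg_k$, as
$\infty$-categories by means of the coherent nerve. Let $\cS$ be the
$\infty$-category of spaces, and $\cS_*^{\geq n}$ that of
$(n-1)$-connected pointed CW-complexes. A \emph{homotopy
$\TT_k$-algebra} is a functor $X\colon\TT_k\to\cS$ for which
$X(W_j)\to X(S^n)^j$ is an equivalence for $0\leq j\leq k$. These form
an $\infty$-category $\HH_k$, and every $\TT_k$-algebra determines an
object of $\HH_k$.

Let $\mathbb E_n^\otimes$ be the $\infty$-category of operators of
$\CC_n$, with objects $\langle j\rangle$, $j\geq0$. An
\emph{$E_n$-space} is a functor $X\colon\mathbb E_n^\otimes\to\cS$ whose
Segal maps $X\langle j\rangle\to X\langle1\rangle^j$ are equivalences.
Collapse maps define a functor $\mathbb E_n^\otimes\to\TT^{S^n}$ with
$\langle j\rangle\mapsto W_j$. Restriction along it makes $\Omega^nY$ an
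$E_n$-space. We will use two known theorems.

\begin{thm}[{\cite{BV,May}; in this form \cite[Theorem 5.2.6.10]{Lur}}]
\label{CLASSICAL}
The functor $\Omega^n$ is an equivalence from $\cS_*^{\geq n}$ to the
$\infty$-category of $E_n$-spaces $X$ for which $\pi_0X$ is a group.
\end{thm}

\begin{thm}[{Barkan \cite[Section 1]{Bar}}]\label{BARKAN}
Restriction to the full subcategory of $\mathbb E_n^\otimes$ on
$\langle0\rangle,\dots,\langle m+3\rangle$ is an equivalence from
$m$-truncated $E_n$-spaces to the functors on that subcategory which
have $m$-truncated values and whose Segal maps are equivalences.
\end{thm}

Here is the precise form of Theorem~\ref{MAIN}(a).

\begin{thm}\label{MAIN2}
For $n\geq1$ and $k\geq3$, there is a functor
$B_n\colon\Alg_k\to\cS_*^{\geq n}$ which inverts weak equivalences,
together with natural equivalences
\[
B_n\Omega^nY\simeq Y\ \text{ in }\cS_*^{\geq n},\qquad
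X\simeq\Map_*(-,B_nX)\ \text{ in }\HH_k ,
\]
for $Y\in\cS_*^{\geq n}$ and $X\in\Alg_k$.
\end{thm}

\begin{crl}\label{RIGID}
For $n\geq 1$ and $k\geq3$, some homotopy $\TT_k$-algebra is not
equivalent to any $\TT_k$-algebra.
\end{crl}

We draw the consequences first.

\begin{proof}[Proof of Theorem~$\ref{MAIN}$]
Every $n$-fold loop space underlies a $\TT_3$-algebra. Conversely,
evaluating the second equivalence of Theorem~\ref{MAIN2} at $S^n$ gives
$X(S^n)\simeq\Omega^nB_nX$. This proves (a). Part (b) is
Example~\ref{OCT} for $n=1$. For $n\geq2$ it follows from
Example~\ref{LINEAR} and Proposition~\ref{EXOTIC}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{RIGID}$]
By Theorem~\ref{MAIN2}, every $\TT_k$-algebra is equivalent in $\HH_k$
to one of the form $\Map_*(-,Y)$. Steps 2 and 3 of the proof of
Theorem~\ref{RANGE} below give a homotopy algebra which is not.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{MAIN2}$]
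Proposition~\ref{ACTION} gives a continuous functor from $\Alg_k$ to
$\CC$-spaces. The inclusion $\CC\to\CC_n$ is a weak equivalence of
operads, so we obtain a functor from $\Alg_k$ to $E_n$-spaces whose
$\pi_0$ is a group. It preserves underlying spaces, and takes
$\Omega^nY$ to the usual $E_n$-space. Let $B_n$ be its composite with an
inverse of the equivalence in Theorem~\ref{CLASSICAL}. Then $B_n$
inverts weak equivalences, and $B_n\Omega^n\simeq\id$.

For $W\in\TT_k$, the algebra $\Omega^nW$ is the functor represented by
$W$. Yoneda's lemma and the functor $B_n$ give a map
\begin{equation}\label{UNIT}
X(W)\cong\Map_{\Alg_k}(\Omega^nW,X)\longrightarrow
\Map_*(B_n\Omega^nW,B_nX)\simeq\Map_*(W,B_nX),
\end{equation}
natural in $W$ and $X$. Both sides take wedges to products, so it is
enough to show that \eqref{UNIT} is an equivalence for $W=S^n$.

In that case Theorem~\ref{CLASSICAL} identifies it with the first map in
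\[
X\longrightarrow\Map_{E_n}(\Omega^nS^n,X)\longrightarrow X,
\]
where the second map is evaluation at the identity of $S^n$. The
composite is the identity, so it suffices to show that evaluation is an
equivalence. For this we may replace the $E_n$-space $X$ by an
equivalent one, $\Omega^nY$ with $Y\in\cS_*^{\geq n}$. Evaluation is
then left inverse to the map
$\Map_*(S^n,Y)\to\Map_{E_n}(\Omega^nS^n,\Omega^nY)$, which is an
equivalence by Theorem~\ref{CLASSICAL}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{RANGE}$]
1) Suppose that $k\geq m+3$. Restrict an $m$-truncated homotopy
$\TT_k$-algebra $X$ to the objects
$\langle0\rangle,\dots,\langle m+3\rangle$ of $\mathbb E_n^\otimes$. By
Theorem~\ref{BARKAN}, the restriction extends uniquely to an
$m$-truncated $E_n$-space. Its $\pi_0$ is a group, by the argument in
Step 5 of the proof of Proposition~\ref{ACTION}.
Theorem~\ref{CLASSICAL} then gives a functor $B_n$ to $(n-1)$-connected,
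$(n+m)$-truncated spaces, with $B_n\Omega^n\simeq\id$.

For $W\in\TT_k$, let $W'$ be its $(n+m)$-th Postnikov section. Then
$\Omega^nW'$ is the objectwise $m$-truncation of the representable
functor $\Omega^nW$. As in \eqref{UNIT}, we get a natural map
\[
X(W)\simeq\Map_{\HH_k}(\Omega^nW',X)\longrightarrow
\Map_*(W',B_nX)\simeq\Map_*(W,B_nX).
\]
It is an equivalence by the same argument, now evaluating at the
canonical map $S^n\to(S^n)'$. Thus $B_n$ is inverse to $\Omega^n$.

\smallskip\noindent
2) Suppose that $k\leq m+2$. We construct an $m$-truncated homotopy
algebra which is not of the form $\Map_*(-,Y)$. For $k=1$, take the
discrete space $\{*,a\}$, with all maps of nonzero degree acting as the
identity. It is not of that form, since $a^2=a$ in a group implies
$a=1$.

Let $k\geq2$, and let $V$ now be an $\F$-vector space of dimension
$k+1$. On the category of $\F$-vector spaces $L$ of dimension at most
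$k$, consider the presheaves of spaces
\[
A(L)=\Hom(L,V),\qquad K(L)=K(L^*,k-1).
\]
Both take direct sums to products. Let $\mathcal P$ be the poset of
proper subspaces of $V$, including zero. The members of $\mathcal P$
containing the image of a given map $L\to V$ have a least element.
Therefore $A\simeq\hocolim_{P\in\mathcal P}\Hom(-,P)$, and
\[
\pi_0\Map(A,K)=\pi_0\holim_{\mathcal P}K(P)
={\lim_{\mathcal P}}^{k-1}P^* .
\]

We find a nonzero element of this group by restricting to the faces of a
simplex. This is modeled on the apartment cycles in Lusztig's work on
the discrete series \cite{Lus}. For a nonempty face $\sigma$ of
$\Delta=\Delta^{k+1}$, with vertex set $\sigma^0$, put
\[
W_\sigma=\Sigma^{n-1}(\sigma/\sigma^0)\simeq W_{\dim\sigma}.
\]
Identify $V$ with $H_nW_\Delta$, and put
$P_\sigma=H_nW_\sigma=\widetilde H_0(\sigma^0)\subset V$. Let
$\mathcal Q$ be the poset of nonempty proper faces. The map
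$\mathcal Q\to\mathcal P$, $\sigma\mapsto P_\sigma$, preserves
dimensions and is injective on the faces of positive dimension.

The derived limits over $\mathcal P$ are computed by the complex with
terms $\prod_{P_0<\dots<P_r}P_0^*$, and similarly over $\mathcal Q$.
Only chains with $P_0\neq0$ contribute. So both complexes vanish above
degree $k-1$, and restriction from the first to the second is onto.
Hence
\[
{\lim_{\mathcal P}}^{k-1}P^*\longrightarrow
{\lim_{\mathcal Q}}^{k-1}P_\sigma^*
\]
is onto. The pointed homotopy colimit of the $W_\sigma$ over
$\mathcal Q$ is
\[
W_\partial=\Sigma^{n-1}(\partial\Delta/\text{vertices})
\simeq W_{k+1}\vee S^{n+k-1}.
\]
Each $W_\sigma$ has reduced cohomology only in degree $n$. The spectral
sequence of the homotopy colimit therefore gives
$\lim^{k-1}_{\mathcal Q}P_\sigma^*\cong H^{n+k-1}(W_\partial)\cong\F$.

Choose $\varphi\colon A\to K$ with nonzero restriction to $\mathcal Q$.
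Its fiber, composed with $W\mapsto H_nW$, is a homotopy $\TT_k$-algebra
$X$. The space $X(S^n)\simeq V\times K(\F,k-2)$ is $m$-truncated.

\smallskip\noindent
3) Assume that $X\simeq\Map_*(-,Y)$. Let $\epsilon_i$ be the edge
$\{i-1,i\}$ of $\Delta$, for $1\leq i\leq k+1$. The values of $K$ are
connected, so there are points $x_i\in X(W_{\epsilon_i})$ lying over the
inclusions $P_{\epsilon_i}\subset V$. The composite
$\bigvee_iW_{\epsilon_i}\to W_\partial\to W_\Delta$ is an equivalence.
Hence the map
\[
\holim_{\mathcal Q}X(W_\sigma)\simeq\Map_*(W_\partial,Y)
\longrightarrow\prod_iX(W_{\epsilon_i})
\]
is onto on $\pi_0$. Choose a point mapping to the component of $(x_i)$.

Its image in $\lim_{\mathcal Q}A(P_\sigma)$ is a compatible family of
linear maps $P_\sigma\to V$ which are the inclusions on the edges
$\epsilon_i$. Since $k\geq2$, all triangles belong to $\mathcal Q$. So
the maps are the inclusions on all edges, and hence on all faces. Thus
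the family of inclusions lifts to the fiber of $\varphi$, and its image
in $\pi_0\holim_{\mathcal Q}K(P_\sigma)$ is zero. But that image is the
restriction of $\varphi$ to $\mathcal Q$, which was chosen to be
nonzero. This contradiction completes the proof.
\end{proof}

\end{document}
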